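# Fundamental Limits of Secure Summation over Anonymous Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure summation over an anonymous channel, each of $n$ parties encodes an element of a group of order $q$ into $m$ messages. A server sees only the multiset of all messages, and should learn the sum and nothing else. We prove that, for fixed $m$, every such protocol has statistical leakage at least $\min\{1,\sqrt{q/n^{m-2}}\}$, up to a polylogarithmic factor. For $m\ge4$ this matches the known guarantee of the split-and-mix protocol, whose security exponent is therefore optimal. As a consequence, over a wide range of parameters, the number of messages needed for leakage $2^{-\sigma}$ is $2+(2\sigma+\log q)/\log n$, up to rounding and lower-order terms. This number was previously known only up to a constant factor.

## 1 Introduction

An anonymous channel delivers messages without revealing who sent them. Ishai, Kushilevitz, Ostrovsky and Sahai [IKOS06] showed that this is enough to compute a sum in one round with information-theoretic security. In their *split-and-mix* protocol, each party writes its input as a sum of $m$ random shares and sends each share as a separate message. The server adds up everything it receives. The protocol has become a standard component of differentially private aggregation in the shuffle model [BBGN20, GMPV20].

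Every message has to be anonymized, so the number $m$ of messages per party is a basic measure of cost. Split-and-mix is a very special encoding. A general protocol could use much longer messages, nonlinear shares, or random tags that link some of the messages of a party, and it could tolerate decoding errors. Known lower bounds leave room for such a protocol to use about ten times fewer messages. We show that this saving is not possible.

**Contributions:** Let $\varepsilon$ be the leakage of a protocol, that is, the largest total variation distance between the views of the server on two inputs with the same sum. Our main result is a lower bound on $\varepsilon$ that holds for every encoder and every message alphabet. For fixed $m\ge4$ and a group of order $q=n^{\beta+o(1)}$, it shows that the smallest achievable leakage $\varepsilon^*$ satisfies

$$
\lim_{n\to\infty}\frac{\log(1/\varepsilon^*)}{\log n}=\max\Big\{0,\ \frac{m-2-\beta}{2}\Big\}.
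$$

Moreover, the leakage can be made to vanish if and only if $q=o(n^{m-2})$. Split-and-mix attains both limits. The bound is explicit in $m$, so it also gives the asymptotically optimal number of messages when that number grows as $n^{o(1)}$.

**Related literature:** The original analysis [IKOS06] gives leakage $2^{-\sigma}$ with $O(\sigma+\log q+\log n)$ messages. Balle, Bell, Gascón and Nissim [BBGN19, BBGN20] and Ghazi, Manurangsi, Pagh and Velingker [GMPV20] independently reduced this to $O(1+(\sigma+\log q)/\log n)$. All our achievability statements come from the explicit bound in [BBGN19]. Our contribution is the converse.

The closest earlier converse is in [GMPV20]. For perfectly correct protocols, it gives the two bounds

$$
\varepsilon\ge 1-n^{nm}/q^{n-1}\qquad\text{and}\qquad \varepsilon\ge(10nm)^{-5m}.
$$

For $q=n^\beta$ and $\varepsilon=n^{-\gamma}$, these require about $\max\{\beta,\gamma/5\}$ messages, whereas split-and-mix uses about $2+\beta+2\gamma$.

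The second bound of [GMPV20] is proved by testing whether a random tuple of messages looks like an encoding, or part of one. Our tests develop that idea. The way we center them is a generating-function form of Hoeffding's projection of U-statistics [Hoe48]. The norm that controls their fluctuations is modeled on those in [GLZ00, KV00]. The one external result used in the converse is a martingale inequality from [Pin94].

**Outline:** Section 2 defines the model. Section 3 states and proves the main theorem, with two technical lemmas deferred to the appendix. Section 4 derives the optimal number of messages, and Section 5 describes what remains open.

## 2 Problem Setting

Let $G$ be an abelian group of order $q\ge2$. Party $i\in\{1,\dots,n\}$ holds an input $x_i\in G$. Throughout, $n\ge19$, and $\log$ denotes the logarithm to base 2.

An *$m$-message protocol* consists of a finite alphabet $\mathcal Y$, a randomized encoder and a decoder. The encoder maps $x\in G$ to a multiset $\mathrm{Enc}(x)$ of $m$ elements of $\mathcal Y$. All parties run this encoder with independent randomness, and the server observes the multiset union

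$$
\mathrm{View}(x_1,\dots,x_n)=\mathrm{Enc}(x_1)+\dots+\mathrm{Enc}(x_n).
$$

For every input vector, the decoder must recover $\sum_i x_i$ from the view with probability at least $2/3$. This is the model of [GMPV20], except that we allow decoding errors. It also covers encoders that send at most $m$ messages, since padding with blanks reveals nothing new.

The *leakage* of the protocol is

$$
\varepsilon=\max\Big\{ d_{\mathrm{TV}}\big(\mathrm{View}(\mathbf x),\mathrm{View}(\mathbf x')\big)\ :\ \sum_i x_i=\sum_i x_i'\Big\}.
$$

We write $\varepsilon^*$ for the infimum of the leakage over all $m$-message protocols for the given $n$ and $G$.

## 3 Security Exponent

**Theorem 1.** *There is an absolute constant $C$ such that every $m$-message protocol with leakage $\varepsilon\le2^{-13}$ satisfies*

$$
\varepsilon\ \ge\ (m\log n)^{-Cm}\sqrt{\frac{q}{n^{m-2}}} \tag{1}
$$

*and*

$$
\varepsilon\ \ge\ (2m)^{-Cm}\,\frac{q}{n^{m-2}}. \tag{2}
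$$

For achievability we use [BBGN19, Corollary 3.1]. It states that for $m\ge4$, $n\ge19$ and any abelian group of order $q$, split-and-mix has leakage

$$
\varepsilon\le\sqrt{q\,(e/n)^{m-2}}, \tag{3}
$$

provided that the right-hand side is at most $1/2$. In that result $m-1$ of the shares pass through separate shufflers and one is sent in the clear. Our view is a function of theirs, so the bound applies here.

**Corollary 1.** *Fix $m\ge4$ and let $n\to\infty$. Then $\varepsilon^*\to0$ if and only if $q=o(n^{m-2})$. If $q=n^{\beta+o(1)}$, then*

$$
\varepsilon^*=n^{-\max\{0,\,m-2-\beta\}/2+o(1)}.
$$

The first statement follows from (2) and (3), and the second from (1) and (3). Inequality (2) also shows that vanishing leakage is impossible with two messages, and requires $q=o(n)$ with three.

### 3.1 Motivation for Converse

This subsection is informal and is not used in the proof.

Against split-and-mix, the server can count the sets of $m$ messages that sum to zero. About $n^m/q$ such sets arise by accident, with fluctuations of order $\sqrt{n^m/q}$. If all inputs are zero, the parties contribute $n$ more. The ratio of this shift to the fluctuations is $\sqrt{q/n^{m-2}}$.

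Three difficulties arise for a general protocol. First, the messages of one party can be strongly dependent, so the count may fluctuate much more than this. We remove the excess by dividing by a generating polynomial.

Second, a variance bound only shows that the total variation distance is at least the *square* of the ratio. To get the right exponent we need high moments under both input distributions, and security itself will supply the control needed for this.

Third, we may only compare inputs with the same sum, and the effects of different parties could cancel. Taking logarithms of the generating polynomials makes these effects additive. Cancellation would then give an approximate homomorphism from $G$ to a real vector space. Since $G$ is finite, such a map is close to zero.

### 3.2 Converse

Fix a protocol with leakage $\varepsilon\le2^{-13}$, and fix $p\in\{2,\log n\}$. Set

$$
N=\lfloor n/3\rfloor\ge n/4,\qquad \rho=\frac1{Kp^2m^3},
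$$

where $K\ge12$ is an absolute constant chosen in the proof of Lemma 2.

**Generating polynomials.** Let $\mathcal A$ be the algebra of real polynomials in commuting variables $(z_y)_{y\in\mathcal Y}$, with all terms of degree greater than $m$ set to zero. For $u\in\mathcal A$ and a multiset $w$, let $u[w]$ be the coefficient of $z^w=\prod_{y\in w}z_y$. Let $u^{(k)}$ be the homogeneous part of degree $k$. Inequalities between polynomials are coefficientwise. An element with constant term 1 has an inverse and a natural logarithm in $\mathcal A$, both given by finite series.

For a multiset $M$ and an input $x$, define

$$
\Phi(M)=\prod_{y\in M}(1+z_y),\qquad P_x=\mathbb E\,\Phi(\mathrm{Enc}(x)).
$$

Then $\Phi(M+M')=\Phi(M)\Phi(M')$, and $\Phi(M)[w]$ counts the occurrences of $w$ in $M$. Put

$$
Q=P_0^3,\qquad B=\sum_{a=0}^m n^a(P_0-1)^a .
$$

The polynomial $B$ has nonnegative coefficients, and the binomial theorem gives

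$$
P_0^n\le B,\qquad N(Q-1)\le B. \tag{4}
$$

The part $B^{(k)}$ is the sum of $\prod_s nP_0^{(k_s)}$ over all compositions $(k_1,k_2,\dots)$ of $k$. Concatenating a composition of $i$ with a composition of $j$ is injective, so

$$
B^{(i)}B^{(j)}\le B^{(i+j)}\qquad(i+j\le m). \tag{5}
$$

The coefficients of $P_0^{(k)}$ sum to $\binom mk\le m^k$, and $m$ has $2^{m-1}$ compositions. Hence

$$
\sum_{|w|=m}B[w]\le(2mn)^m. \tag{6}
$$

**Norms.** A *kernel of order $k$*, where $0\le k\le m$, is a function $f$ from multisets of size $k$ to a finite-dimensional Euclidean space. Define

$$
\langle u,f\rangle=\sum_{|w|=k}u[w]f(w),
$$

$$
\nu(f)^2=\max_{|w|\le k}\ \sum_{|v|=k-|w|}B[v]\,|f(w+v)|^2,\qquad \|f\|=\rho^{-k}\nu(f).
$$

For $u\in\mathcal A$, set

$$
\|u\|=\sum_{k=0}^m\max\big\{\langle u,f\rangle:\ f\text{ real-valued of order }k,\ \|f\|\le1\big\}.
$$

Taking $|w|=k$ shows that $\max|f|\le\nu(f)$. Therefore $\|1\|=1$ and $\|z^w\|\le\rho^{|w|}$. In particular,

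$$
\|\Phi(M)-1\|\le(1+\rho)^{3m}-1\le6m\rho\le\tfrac12\qquad\text{if }|M|\le3m. \tag{7}
$$

By convexity, the same bound holds for averages of such polynomials $\Phi(M)$.

If $u$ is homogeneous of degree $j\le k$, define the kernel $f_u$ of order $k-j$ by

$$
f_u(v)=\sum_{|w|=j}u[w]f(v+w).
$$

It satisfies $\langle u'u,f\rangle=\langle u',f_u\rangle$ for all $u'\in\mathcal A$. The next two lemmas are proved in the appendix.

**Lemma 1.** *For homogeneous $u$ of degree at most the order of $f$, we have $\|f_u\|\le\|u\|\,\|f\|$. Consequently, $\|uu'\|\le\|u\|\,\|u'\|$ for all $u,u'\in\mathcal A$.*

**Lemma 2.** *Let $M_1,\dots,M_N$ be i.i.d. random multisets of size $3m$, and let $R=\mathbb E\,\Phi(M_1)$. Suppose that $N\|R-Q\|\le1$, and put $Z_i=R^{-i}\prod_{l\le i}\Phi(M_l)$. Then, for every $i\le N$ and every kernel $f$ of positive order,*

$$
\|\langle Z_i,f\rangle\|_{L^p}\le\|f\|/m .
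$$

We now show that security forces all the $P_x$ to be close in this norm, while correctness forces one of them to be far from $P_0$.

**Lemma 3.** *For every $x\in G$, we have $\|P_x-P_0\|\le1920\,\varepsilon^{1-1/p}/n$.*

*Proof.* Let $\eta=40\varepsilon^{1-1/p}$. Since $\varepsilon\le2^{-13}$ and $p\ge2$, we have $\eta<1/2$. Fix $x,y\in G$ and put

$$
H=P_xP_yP_{-x-y}\,Q^{-1}-1 .
$$

We first prove that

$$
N\|H\|\le\eta. \tag{8}
$$

We may assume $\|H\|>0$. Let $\theta=\min\{N\|H\|,1/2\}$ and $t=\theta/(N\|H\|)\le1$.

Divide $3N$ of the parties into triples. Independently, give each triple the inputs $(x,y,-x-y)$ with probability $t$, and $(0,0,0)$ otherwise. The remaining parties, at most two, get input 0. The sum is always zero. Hence the resulting view is within total variation distance $\varepsilon$ of the view on the all-zero input.

Let $M_l$ be the messages of the $l$-th triple, and let $M'$ be those of the remaining parties. Then

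$$
R=\mathbb E\,\Phi(M_l)=Q(1+tH),\qquad N\|R-Q\|\le\|Q\|\,\theta\le1,
$$

so Lemma 2 applies. Consider the following function of the view:

$$
T=\Phi(\mathrm{View})\,P_0^{-n}=Z_NA,\qquad\text{where }A=(1+tH)^N\,\Phi(M')\,P_0^{-(n-3N)} .
$$

The factors $Z_N$ and $A$ are independent, and $\mathbb E\,T=(1+tH)^N$. By (7) and Lemma 1, we have $\|A\|\le e^{\theta}\cdot\frac32\cdot2\le5$.

Choose real kernels $f_0,\dots,f_m$, with $f_k$ of order $k$ and $\|f_k\|\le1$, that attain the maxima in the definition of $\|(1+tH)^N-1\|$. Define the statistic

$$
S=\sum_{k=0}^m\langle T,f_k\rangle=\sum_{j=0}^m\ \sum_{k=j}^m\big\langle Z_N,(f_k)_{A^{(j)}}\big\rangle .
$$

Condition on $A$ and fix $j$. The term $k=j$ has absolute value at most $\|A^{(j)}\|$. By Lemmas 1 and 2, each of the other terms, at most $m$ in number, has $L^p$ norm at most $\|A^{(j)}\|/m$. Thus $\|S\|_{L^p}\le2\cdot5=10$.

Let $S_0$ be the same statistic evaluated on the all-zero input. The argument with $t=0$ gives $\|S_0\|_{L^p}\le10$. Couple the two views so that they differ with probability at most $\varepsilon$. Hölder's inequality yields

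$$
\|(1+tH)^N-1\|=\mathbb E[S-S_0]\le20\,\varepsilon^{1-1/p}=\eta/2.
$$

On the other hand, expanding the power and using Lemma 1 gives

$$
\|(1+tH)^N-1\|\ge\theta-(e^\theta-1-\theta)\ge\theta/2 .
$$

So $\theta\le\eta<1/2$. This forces $\theta=N\|H\|$ and proves (8).

Now let $L_x=\ln(P_xP_0^{-1})\in\mathcal A$, so that $L_0=0$. By (8), for all $x,y\in G$,

$$
\|L_x+L_y+L_{-x-y}\|=\|\ln(1+H)\|\le2\eta/N.
$$

We apply the standard averaging argument for approximate homomorphisms. Let $\bar L$ be the average of $L_y$ over $G$. Averaging the last bound over $y$ gives $\|L_x+2\bar L\|\le2\eta/N$ for every $x$. Comparing with the case $x=0$ gives $\|L_x\|\le4\eta/N\le1$. Therefore

$$
\|P_x-P_0\|\le\|P_0\|\big(e^{\|L_x\|}-1\big)\le\frac{12\eta}{N}\le\frac{48\eta}{n}.\qquad\blacksquare
$$

**Lemma 4.** *Let $V=24m(2mn)^m/q$. There is an $x\in G$ with $\|P_x-P_0\|\ge\rho^m/(6\sqrt V)$.*

*Proof.* For a multiset $w$ of size $m$, let $\varphi_x(w)$ be the probability that the decoder outputs $x$ when the first party sends $w$ and all other parties encode 0. Then $\sum_x\varphi_x(w)\le1$. By (6), some $x\ne0$ satisfies

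$$
\langle B,\varphi_x\rangle\le\frac{(2mn)^m}{q-1}\le\frac V{12m}. \tag{9}
$$

Fix this $x$. Correctness gives $\langle P_x,\varphi_x\rangle\ge2/3$ and $\langle P_0,\varphi_x\rangle\le1/3$.

Call a multiset $w$ with $1\le|w|\le m$ *heavy* if

$$
\sum_{|v|=m-|w|}B[v]\,\varphi_x(w+v)>V .
$$

By (5) and (9), the sum of $B[w]$ over the heavy multisets of any one size is at most $1/(12m)$. On the all-zero input, the expected number of occurrences of $w$ in the view is $P_0^n[w]$, which is at most $B[w]$ by (4). So this view contains a heavy multiset with probability at most $1/12$.

By security, the view on input $(x,-x,0,\dots,0)$ contains a heavy multiset with probability at most $1/12+\varepsilon\le1/6$. The same is then true of $\mathrm{Enc}(x)$, which is part of that view.

Let $f(w)=\varphi_x(w)$ if $w$ contains no heavy multiset, and let $f(w)=0$ otherwise. Then

$$
\langle P_x-P_0,f\rangle\ge\tfrac23-\tfrac16-\tfrac13=\tfrac16 .
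$$

Finally, consider the sums in the definition of $\nu(f)^2$. If $w$ is heavy, the sum vanishes. Otherwise it is at most $V$, because $f^2\le\varphi_x$; for empty $w$ we use (9). Hence $\|f\|\le\rho^{-m}\sqrt V$, and the lemma follows. $\blacksquare$

*Proof of Theorem 1.* Put $b=\sqrt{q/n^{m-2}}$. Lemmas 3 and 4 give

$$
\varepsilon^{1-1/p}\ \ge\ \frac{\rho^m\,n}{11520\sqrt V}\ \ge\ (mp)^{-C'm}\,b
$$

for an absolute constant $C'$. Taking $p=2$ and squaring proves (2).

For $p=\log n$, we raise both sides to the power $p/(p-1)\le2$ and obtain

$$
\varepsilon\ge(m\log n)^{-2C'm}\;b\cdot b^{1/(p-1)} .
$$

Since $b\ge n^{-m/2}$, the last factor is at least $n^{-m/p}=2^{-m}$. This proves (1). $\blacksquare$

## 4 Message-Security Tradeoff

In applications the group and the security level are given, and the number of messages is to be minimized. Let $m^*$ be the least $m$ for which some $m$-message protocol has leakage at most $2^{-\sigma}$, and define

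$$
r=2+\frac{2\sigma+\log q}{\log n}.
$$

**Corollary 2.** *If $\sigma\ge13$ and $r\ge3$, then*

$$
r\Big(1-\frac{2C\log(r\log n)}{\log n}\Big)\ \le\ m^*\ \le\ \Big\lceil 2+\frac{2\sigma+\log q}{\log(n/e)}\Big\rceil .
$$

*Proof.* The right-hand side is at least 4, so the upper bound follows from (3). Taking logarithms in (1) gives

$$
m^*\ge r-\frac{2Cm^*\log(m^*\log n)}{\log n}.
$$

If $m^*\le r$, this implies the lower bound. If $m^*>r$, the lower bound is immediate. $\blacksquare$

As $n\to\infty$, the corollary is sharp in two regimes.

- If $r=o(\log n/\log\log n)$, then $m^*=\lceil r+o(1)\rceil$. For large $n$, split-and-mix is then within one message of optimal. It is exactly optimal whenever $r$ stays bounded away from the integers.
- If $r\to\infty$ and $r=n^{o(1)}$, then $m^*=(1+o(1))\,r$. This includes polylogarithmic security parameters $\sigma=\omega(\log n)$ with polylogarithmic input lengths.

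Thus the costs of input length and of security add, and one bit of security costs as much as two bits of input. Neither longer messages nor a decoding error of $1/3$ improves this tradeoff.

## 5 Concluding Remarks

We determined the optimal security exponent of one-round anonymous summation for every fixed number $m\ge4$ of messages. Additive secret sharing attains it.

**Model limitations:** As in [GMPV20], all parties use the same encoder and only private randomness, and security is required for worst-case inputs. We make no claim about party-specific encoders, shared randomness or interaction. We have not optimized the constant $C$, so the optimality statements are asymptotic in $n$.

**Future work:** Theorem 1 applies to $m=3$, but the achievability bound (3) does not, so we have not determined the exponent for three messages. It would also be interesting to remove the logarithmic factor from (1). Finally, our bounds lose a factor $m^{O(m)}$. They therefore do not close the gap of order $\log\sigma/\log n$ that [GMPV20] leaves when $\sigma$ is superpolynomial in $n$.

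## 6 Appendix

Both proofs use the following observation. Let $f$ have order $k$, let $j\le k$, and let $w_0$ be a multiset with $|w_0|\le k-j$. Put $i=k-j-|w_0|$, and define a nonnegative kernel of order $j$ by

$$
D(w)=\sum_{|v|=i}B[v]\,|f(w_0+v+w)|^2. \tag{10}
$$

By (5), every multiset $w_1$ with $|w_1|\le j$ satisfies

$$
\sum_{|w_2|=j-|w_1|}B[w_2]\,D(w_1+w_2)\ \le\sum_{|v|=k-|w_0|-|w_1|}B[v]\,|f(w_0+w_1+v)|^2\ \le\ \nu(f)^2. \tag{11}
$$

The case $|w_1|=j$ gives $D\le\nu(f)^2$ pointwise. Combining this with (11), we obtain

$$
\langle B,D\rangle\le\nu(f)^2,\qquad \nu(D)\le\nu(f)^2. \tag{12}
$$

### 6.1 Proof of Lemma 1

Let $u$ be homogeneous of degree $j$, and fix $w_0$ and $i$ as above. Let $\psi$ be a kernel of order $i$, with values in the same space as $f$, such that $\sum_{|v|=i}B[v]\,|\psi(v)|^2\le1$. Define a real kernel of order $j$ by

$$
F(w)=\sum_{|v|=i}B[v]\ \psi(v)\cdot f(w_0+v+w).
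$$

The Cauchy–Schwarz inequality gives $F^2\le D$, so $\nu(F)\le\nu(f)$ by (11). Hence

$$
\sum_{|v|=i}B[v]\ \psi(v)\cdot f_u(w_0+v)=\langle u,F\rangle\le\|u\|\,\rho^{-j}\nu(f).
$$

Taking the supremum over $\psi$ and $w_0$ gives $\nu(f_u)\le\rho^{-j}\|u\|\,\nu(f)$. Multiplying by $\rho^{-(k-j)}$ proves the first claim.

For homogeneous $u,u'$ and a real kernel $f$ of order $\deg u+\deg u'$, it follows that

$$
\langle u'u,f\rangle=\langle u',f_u\rangle\le\|u'\|\,\|u\|\,\|f\|.
$$

Summing over homogeneous parts proves the second claim. $\blacksquare$

### 6.2 Proof of Lemma 2

We use the Burkholder–Rosenthal inequality in the following form, which follows from [Pin94, Theorem 4.1]. There is an absolute constant $C_0\ge1$ such that, for $p\ge2$ and martingale differences $d_l$ with values in a Hilbert space,

$$
\Big\|\sum_l d_l\Big\|_{L^p}\le C_0\,p\Big(\|s\|_{L^p}+\big\|\max_l|d_l|\big\|_{L^p}\Big),\qquad s^2=\sum_l\mathbb E_{l-1}|d_l|^2. \tag{13}
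$$

Here $\mathbb E_{l-1}$ is the conditional expectation given the past. For $p=2$, the left-hand side equals $\|s\|_{L^2}$ by orthogonality.

We argue by induction on the order $k\ge1$ of $f$, simultaneously for all $i$ and all target spaces. For every kernel $g$ of order less than $k$, we may assume $\|\langle Z_l,g\rangle\|_{L^p}\le\|g\|$ for all $l$. For order 0 this holds because $Z_l$ has constant term 1.

Let $Y_l=Z_{l-1}R^{-1}$. By (7) and Lemma 1, we have $\|R^{-1}\|\le2$. Splitting $R^{-1}$ into homogeneous parts and applying Lemma 1 gives

$$
\|\langle Y_l,g\rangle\|_{L^p}\le2\|g\|\qquad\text{for every }g\text{ of order less than }k. \tag{14}
$$

We have $Z_l-Z_{l-1}=Y_l(\Phi(M_l)-R)$ and $\langle Z_0,f\rangle=0$. So $\langle Z_i,f\rangle$ is the sum over $l\le i$ of the martingale differences $d_l=\xi_l-\mathbb E_{l-1}\xi_l$, where

$$
\xi_l=\big\langle Y_l(\Phi(M_l)-1),f\big\rangle=\sum_{j=1}^k\ \sum_{|w|=j}\Phi(M_l)[w]\,\langle Y_l,f_{z^w}\rangle .
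$$

*Increments.* The multiset $M_l$ is independent of $Y_l$. Conditioning on $M_l$ and using (14) with $\|f_{z^w}\|\le\rho^{|w|}\|f\|$, we get

$$
\|\xi_l\|_{L^p}\le2\big((1+\rho)^{3m}-1\big)\|f\|\le12m\rho\,\|f\|.
$$

Hence $\|d_l\|_{L^p}\le24m\rho\|f\|$. For $p=\log n$ we have $N^{1/p}\le2$, and therefore

$$
\big\|\max_l|d_l|\big\|_{L^p}\le48m\rho\,\|f\|. \tag{15}
$$

*Conditional variances.* For $1\le j\le k$, define a vector-valued kernel of order $k-j$ by

$$
g_j(v)=\Big(\sqrt{N\,R[w]}\ f(v+w)\Big)_{|w|=j}.
$$

The coefficients of degree $j$ in $\Phi(M_l)$ sum to $\binom{3m}j\le(3m)^j$, and $\mathbb E\,\Phi(M_l)[w]=R[w]$. The Minkowski and Cauchy–Schwarz inequalities give

$$
\big(N\,\mathbb E_{l-1}|d_l|^2\big)^{1/2}\le\big(N\,\mathbb E_{l-1}|\xi_l|^2\big)^{1/2}\le\sum_{j=1}^k(3m)^{j/2}\,|\langle Y_l,g_j\rangle|. \tag{16}
$$

To bound $\|g_j\|$, fix $w_0$ with $|w_0|\le k-j$, and let $D$ be as in (10). By (4), (12) and the hypothesis $N\|R-Q\|\le1$,

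$$
\sum_{|v|=k-j-|w_0|}B[v]\,|g_j(w_0+v)|^2=N\langle Q,D\rangle+N\langle R-Q,D\rangle\le\langle B,D\rangle+\|D\|\le2\rho^{-j}\nu(f)^2 .
$$

Thus $\|g_j\|\le\sqrt2\,\rho^{j/2}\|f\|$. By (14), and since $3m\rho\le1/4$, the right-hand side of (16) has $L^p$ norm at most

$$
2\sqrt2\sum_{j\ge1}(3m\rho)^{j/2}\,\|f\|\le10\sqrt{m\rho}\,\|f\| .
$$

The sum defining $s^2$ has at most $N$ terms, so the triangle inequality in $L^{p/2}$ gives

$$
\|s\|_{L^p}\le10\sqrt{m\rho}\,\|f\|. \tag{17}
$$

For $p=\log n$, we insert (15) and (17) into (13). For $p=2$, we use (17) alone. In both cases

$$
\|\langle Z_i,f\rangle\|_{L^p}\le C_0\,p\,\big(10\sqrt{m\rho}+48m\rho\big)\|f\|\le C_0\Big(\frac{10}{\sqrt K}+\frac{48}K\Big)\frac{\|f\|}m .
$$

Choosing $K=(58C_0)^2$ makes the right-hand side at most $\|f\|/m$, which completes the induction. $\blacksquare$
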